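\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nk}{\mathsf{N}}

\title{Collective additive tree spanners:\\
a classification of all minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper we determine, for every minor-closed class of graphs,
  how many spanning trees are needed to preserve all distances up to
  an additive constant. Spanning trees $T_1,\dots,T_\mu$ of a graph
  $G$ are collective additive tree $c$-spanners if every distance of
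  $G$ is exceeded by at most $c$ in at least one of them. Our results
  cover all classes closed under topological minors. For the
  $n$-vertex graphs of such a class we show that exactly one of the
  following holds:
  \begin{itemize}
  \item[-] The class misses some necklace (a chain of cycles), and
    $O(1)$ trees suffice for some constant $c$;
  \item[-] It contains all necklaces and has bounded treewidth, and
    $\Theta(\log n)$ trees are necessary and sufficient for every
    constant $c$;
  \item[-] It has unbounded treewidth and excludes a minor, and
    $\Theta(\sqrt n)$ trees are necessary and sufficient for every
    constant $c$;
  \item[-] It excludes no minor, and $n^{1-o(1)}$ trees are necessary
    for every constant $c$.
  \end{itemize}
  For these classes this answers the general question posed by
  Corneil, Dragan, K\"ohler and Xiang. We also prove tight bounds for
  graphs of treewidth $k$, unit interval graphs and weakly chordal
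  graphs, and we show that every graph has $o(n)$ collective additive
  tree $2$-spanners.
\end{abstract}

\section{Introduction}\label{intro}

Let $G$ be a connected graph and let $c\ge 0$ be an integer, the
\emph{surplus}. A spanning tree $T$ of $G$ \emph{serves} a pair of
vertices $u,v$ if $\dist_T(u,v)\le \dist_G(u,v)+c$. A set of spanning
trees that together serve all pairs is a \emph{system of collective
additive tree $c$-spanners}. We write $\mu_c(G)$ for the smallest size
of such a system. The notion is due to Dragan, Yan and
Lomonosov~\cite{DYL}; for $c=0$ it was studied earlier, under the name
of tree covers, by Gupta, Kumar and Rastogi~\cite{GKR}. A small system
reduces routing and distance labeling in $G$ to the same tasks in a
few trees, and the union of its trees is a sparse additive spanner.

Upper bounds are known for many classes. Two trees with surplus $2$
suffice for AT-free graphs~\cite{DYC}, and $\log_2 n$ such trees
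suffice for chordal graphs~\cite{DYL}. With surplus $0$, separators
give $O(k\log n)$ trees for graphs of treewidth $k$ and $O(\sqrt n)$
trees for planar graphs~\cite{DY,GKR}. Recently Filtser, Karol, Le and
Lehner~\cite{FKLL} obtained $\sqrt n\,\log^{O(1)}n$ trees with surplus
$2$ for every class that excludes an induced minor.

Less is known about lower bounds, particularly when the surplus may be
a large constant. For planar graphs, $\Omega(\sqrt n)$ trees are needed
if the edges are weighted and distances must be preserved
exactly~\cite{GKR}. For unweighted planar graphs the best bound we know
of is $n^{1/3}$ up to logarithmic factors; it comes from distance
labeling~\cite{GPPR} (see~\cite{CCLMST24}). Corneil, Dragan, K\"ohler
and Xiang~\cite{CDKX} developed a gadget method and used it to show
that no constant number of trees suffices for outerplanar graphs or for
weakly chordal graphs, whatever the constant surplus. They denote by
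$\F(s(n),\mu(n))$ the collection of classes that admit $\mu(n)$ trees
with surplus $s(n)$, and they ask which classes lie in $\F(O(1),O(1))$
and which in $\F(O(1),O(\log n))$. Their closing question is to find,
for a given class, the number of trees required for constant surplus.

A related line of research allows multiplicative error and trees that
are not subgraphs. There the picture is quite different: a constant
number of trees give stretch $1+\varepsilon$ in planar
graphs~\cite{CCLMST23}, and three trees give constant stretch in every
proper minor-closed class~\cite{LPTT}.

\subsection{Results of this paper}\label{results}

We answer these questions of~\cite{CDKX} for every class that is closed
under topological minors. This includes all minor-closed classes and
the classes defined by a bound on the degree. The answer involves one
family of obstructions.

\begin{definition}\label{def:necklace}
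  For $\ell,t\ge1$, the \emph{necklace} $\Nk_{\ell,t}$ consists of $t$
  disjoint cycles, the $i$th with two distinguished vertices
  $a_i,b_i$, together with the edges $b_ia_{i+1}$ for $1\le i<t$. If
  $\ell\ge2$, each cycle has length $2\ell$ and $a_i,b_i$ are opposite
  on it. If $\ell=1$, the $i$th cycle is a triangle $a_ib_iu_i$.
\end{definition}

For a class $\C$, let $\mu_c(\C,n)$ be the maximum of $\mu_c(G)$ over
the connected graphs $G\in\C$ with at most $n$ vertices. Throughout the
paper we put
\[
  N=\frac{n}{c+1}.
\]

\begin{theorem}[Classification]\label{thm:main}
  Let $\C$ be a class of graphs closed under topological minors.
  Exactly one of the following cases occurs.
  \begin{enumerate}[(I)]
  \item Some necklace is not in $\C$. Then $\mu_c(\C,n)=O(1)$ for some
    constant $c$.
  \item $\C$ contains all necklaces and has bounded treewidth. Then
    $\mu_c(\C,n)=\Theta(\log N)$.
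  \item $\C$ has unbounded treewidth, and some graph is not a minor of
    any member of $\C$. Then $\mu_c(\C,n)=\Theta(\sqrt N)$.
  \item Every graph is a minor of a member of $\C$. Then
    $N/2^{O(\sqrt{\log N})}\le\mu_c(\C,n)\le 4N$.
  \end{enumerate}
  The bounds in (II)--(IV) hold for all $c\ge0$ and $n$ for which $N$
  is sufficiently large, with constants depending only on $\C$.
\end{theorem}

Thus such a class lies in $\F(O(1),O(1))$ if and only if it misses a
necklace, and in $\F(O(1),O(\log n))$ if and only if it has bounded
treewidth. For the graphs excluding a fixed minor $H$, the number of
trees is $O(1)$ if $H$ is a minor of a necklace, $\Theta(\log n)$ if
$H$ is any other planar graph, and $\Theta(\sqrt n)$ if $H$ is not
planar.

The new parts of Theorem~\ref{thm:main} are the upper bound in (I) and
the lower bounds in (II) and (III). They are proved in
Sections~\ref{sec:structure}, \ref{sec:necklaces} and~\ref{sec:planar},
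respectively. The upper bounds in (II) and (III) come from the
separator method of~\cite{DY,GKR}, applied after contracting clusters.
The lower bound in (IV) is deduced from a theorem of Kosowski,
Uzna\'nski and Viennot~\cite{KUV} on hub labelings. We assemble the
proof in Section~\ref{sec:proof}. There we also classify the case $c=0$
and find the best surplus in (I) up to a constant factor.

We prove several further bounds; see Table~\ref{tbl}. The bound
$O(k\log n)$ for treewidth $k$ is tight in both parameters
(Section~\ref{sec:planar}). Every graph has $o(n)$ collective additive
tree $2$-spanners (Section~\ref{sec:general}), whereas surplus $1$ can
require $\Omega(n)$ trees~\cite{DYL}. Finally,
Section~\ref{sec:dense} raises two lower bounds of~\cite{CDKX} to the
optimal $\Omega(\log n)$: the bound $\Omega(\sqrt[3]{\log n})$ for unit
interval graphs and the nonconstant bound for weakly chordal graphs.

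\begin{table}[ht]
  \footnotesize\centering
  \begin{tabular}{l c c c}
    \hline\hline
    Graph Class & Surplus & \# of Trees & Source (l.b.; u.b.)\\
    \hline\hline
    No subdivision of $\Nk_{\ell,t}$ & $2\ell-2$ & $\Theta(1)$
      & trivial; here\\
    \hline
    Cactus, outerplanar & every $c$ & $\Theta(\log n)$
      & here; \cite{DY,GKR}\\
    Treewidth $k$, $2\le k\le N^{1/9}$ & every $c$ & $\Theta(k\log n)$
      & here; \cite{DY,GKR}\\
    \hline
    Planar, bounded genus & every $c$ & $\Theta(\sqrt n)$
      & here; \cite{DY,GKR}\\
    No induced $H$ minor, $H$ nonplanar & $c\ge2$
      & $\Omega(\sqrt n)\leftrightarrow\sqrt n\log^{O(1)}n$
      & here; \cite{FKLL}\\
    \hline
    All graphs & $c\ge2$ & $n^{1-o(1)}\leftrightarrow o(n)$
      & via \cite{KUV}; here\\
    \hline
    (Unit) interval & $1$ & $\Theta(\log n)$ & here; \cite{CDKY}\\
    Weakly chordal & $c\ge2$ & $\Theta(\log n)$ & here; \cite{DY}\\
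    \hline\hline
  \end{tabular}
  \caption{Bounds on the number of collective additive tree spanners,
    for fixed $c$, $\ell$, $t$ and $H$.}\label{tbl}
\end{table}

\subsection{Notation and definitions}\label{def}

Graphs are finite, simple and undirected. They are unweighted unless
edge lengths are stated; lengths appear only as an intermediate step in
lower bounds. We use $\mu_c(G)$ only for connected $G$, so
$\mu_c(G)\ge1$. For a path $P$, we write $P[x,y]$ for its subpath from
$x$ to $y$. A graph $H$ is a \emph{topological minor} of $G$ if $G$ has
a subgraph that is a subdivision of $H$. A graph is \emph{subcubic} if
its maximum degree is at most $3$.

We use some standard facts (see~\cite{Diestel}). A subcubic minor of
$G$ is a topological minor of $G$. Pairwise intersecting subtrees of a
tree have a common vertex (the \emph{Helly property}). A block with at
least one edge is a bridge or is $2$-connected, and in the latter case
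any two of its vertices lie on a common cycle. A path that meets a
block meets it in a subpath. If $a$ is the first vertex in a block $B$
of some path starting at $r$, then all paths from $r$ to $B$ contain
$a$.

If $T$ is a breadth-first-search (BFS) tree rooted at $r$, then
$\dist_T(u,v)\le\dist_G(u,r)+\dist_G(r,v)$. Hence $T$ serves, with
surplus $2\rho$, every pair that has a shortest path within distance
$\rho$ of $r$. The next fact is the usual recursion step
of~\cite{DY,DYL,GKR}.

\begin{fact}\label{fact:delete}
  Let $X\subseteq V(G)$, and suppose that $s$ spanning trees serve all
  pairs having a shortest path that meets $X$. Then
  $\mu_c(G)\le s+\max_K\mu_c(K)$, where $K$ ranges over the components
  of $G-X$ and an empty maximum is $0$.
\end{fact}

\begin{proof}
  Take a smallest system for each component. For each $j$, the $j$th
  trees of these systems form a forest, which we extend to a spanning
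  tree of $G$. Every pair not yet served has a shortest path inside
  one component and is served by one of the new trees.
\end{proof}

For lower bounds it is enough to consider exact distances. Let $G$ have
positive integer edge lengths with sum $W$, and define $\mu_0(G)$ with
respect to these lengths. Let $G^{(c)}$ be the unweighted graph
obtained by replacing each edge of length $w$ by a path with $(c+1)w$
edges.

\begin{fact}\label{fact:subdivide}
  We have $\mu_c(G^{(c)})\ge\mu_0(G)$. If $W\le N-1$, then $G^{(c)}$
  has at most $n$ vertices.
\end{fact}

\begin{proof}
  For a spanning tree $T'$ of $G^{(c)}$, the edges of $G$ whose whole
  path lies in $T'$ form a spanning tree $T$ of $G$. The error of $T'$
  on a pair $u,v\in V(G)$ is $(c+1)(\dist_T(u,v)-\dist_G(u,v))$, so it
  is at most $c$ only if it is $0$. The graph $G^{(c)}$ has at most
  $(c+1)W+1$ vertices.
\end{proof}

\section{Necklaces}\label{sec:necklaces}

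We begin with the reason that necklaces are obstructions. For $i<j$,
the unique shortest path between $u_i$ and $u_j$ in $\Nk_{1,t}$ is
\[
  P_{ij}=u_i\,b_i\,a_{i+1}\,b_{i+1}\cdots a_{j-1}\,b_{j-1}\,a_j\,u_j .
\]
We count the forests needed to contain these paths in a form that will
be used again in Section~\ref{sec:planar}. The proof adapts the
argument of Hansel~\cite{Hansel} and of Katona and
Szemer\'edi~\cite{KS} for covering a complete graph by bipartite
graphs.

\begin{lemma}\label{lem:count}
  Let $F_1,\dots,F_\mu$ be forests in $\Nk_{1,t}$ such that each
  $P_{ij}$ is contained in one of them. Let $s_i$ be the number of
  these forests that have an edge at $u_i$. Then
  $\sum_i s_i\ge t\log_4t$. In particular, $\mu\ge\log_4t$.
\end{lemma}

\begin{proof}
  Each forest $F$ gives a symbol to every index $i$ for which it has an
  edge at $u_i$. The symbol is $L$ if this edge is $u_ia_i$ only, and
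  $R$ if it is $u_ib_i$ only. The indices for which $F$ has both edges
  receive, in increasing order, the symbols $0$ and $1$ alternately.

  Suppose that $F$ contains $P_{ij}$. Then $i$ has symbol $R$, $0$ or
  $1$, and $j$ has symbol $L$, $0$ or $1$. For $i<m<j$ the edge
  $a_mb_m$ is in $F$, so $F$ does not have both edges at $u_m$. Hence
  $i$ and $j$ have different symbols.

  Now choose for each forest one of the four symbols, uniformly and
  independently. With probability $4^{-s_i}$, all symbols of $i$ agree
  with these choices. By the previous paragraph this cannot happen for
  two indices at once. Thus $\sum_i4^{-s_i}\le1$, and convexity gives
  $\frac1t\sum_is_i\ge\log_4t$.
\end{proof}

\begin{theorem}\label{thm:log}
  Let $\C$ be closed under topological minors, and suppose that for
  some $\ell\ge2c+2$ it contains $\Nk_{\ell,t}$ for all $t$. Then
  $\mu_c(\C,n)\ge\log_4\lfloor N/4\rfloor$ whenever $N\ge4$.
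\end{theorem}

\begin{proof}
  Let $t=\lfloor N/4\rfloor$. Delete from $\Nk_{\ell,2t-1}$ the
  interior of one $a_i$--$b_i$ arc for each even $i$. The result is a
  subdivision of $\Nk_{1,t}^{(c)}$, so $\Nk_{1,t}^{(c)}\in\C$. Since
  $\Nk_{1,t}$ has $4t-1\le N-1$ edges, the bound follows from
  Lemma~\ref{lem:count} and Fact~\ref{fact:subdivide}.
\end{proof}

\section{The ``Necklace'' Theorem for Upper Bounds on Collective Tree
  Spanners}\label{sec:structure}

We now show that necklaces are the only obstructions. A graph with no
subdivision of a given necklace has bounded treewidth (see
Section~\ref{sec:proof}), so it is enough to prove the following.

\begin{theorem}[The ``Necklace'' Theorem]\label{thm:necklace}
  If a connected graph $G$ has treewidth less than $k$ and contains no
  subdivision of $\Nk_{\ell,t}$, then
  $\mu_{2\ell-2}(G)\le(k+2)(2t-1)$.
\end{theorem}

The closest earlier result is that of Bougeret, Jansen and
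Sau~\cite{BJS}, from their work on kernels for \textsc{Vertex Cover}.
They show that a graph without a long chain of cycles as a minor has
bounded \emph{bridge-depth}: it can be dismantled in a bounded number
of rounds, each deleting a tree of bridges from every component. This
corresponds to $\ell=1$, where the sets $X(r)$ below are trees of
bridges. For larger $\ell$ the graph may contain arbitrarily long
chains of short cycles, and we must prevent errors from adding up along
them. The argument in~\cite{BJS} hits all longest chains. We instead
grow a necklace one cycle at a time, keeping ahead of it a subgraph
that still needs many trees.

In this section $\ell$ is fixed, $c=2\ell-2$, and $\mu$ stands for
$\mu_c$. For a subgraph $K$, the value $\mu(K)$ refers to the distances
of $K$ itself.

\subsection{Tied vertices}

A vertex $x$ is \emph{tied to $r$} in $G$ if some shortest $r$--$x$
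path has fewer than $\ell$ edges in each $2$-connected block of $G$. We
call such a path a \emph{witness}, and we write $X_G(r)$, or $X(r)$,
for the set of vertices tied to $r$. Initial segments of a witness are
witnesses, so every witness lies inside $X(r)$. The set $X(r)$ may have
large diameter, but deleting it costs only one tree.

\begin{lemma}\label{lem:tied}
  A BFS tree $T$ rooted at $r$ serves every pair that has a shortest
  path meeting $X(r)$. Consequently, if $\mu(G)\ge2$, then $G-X(r)$ has
  a component $K$ with $\mu(K)\ge\mu(G)-1$.
\end{lemma}

\begin{proof}
  Let $P$ be a shortest $u$--$v$ path that meets $X(r)$. Choose a
  witness $W$ that meets $P$ only in its last vertex $x$. If $x=r$,
  then $\dist_T(u,v)=\dist_G(u,v)$. Otherwise let $B$ be the block
  containing the last edge of $W$, and let $a$ be the first vertex of
  $W$ in $B$. Every $r$--$x$ path contains $a$, while $P$ contains $x$
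  and avoids $a$. Hence every path from $r$ to $P$ contains $a$, and
  $a$ is an ancestor of both $u$ and $v$ in $T$. Therefore
  \[
    \dist_T(u,v)\le\dist_G(u,a)+\dist_G(a,v)
    \le\dist_G(u,v)+2\,\dist_G(a,x).
  \]
  If $B$ is $2$-connected, then $\dist_G(a,x)\le\ell-1$, as required.
  If $B$ is the bridge $ax$, then every path from $r$ to $P$ crosses
  this bridge. In that case $x$ is an ancestor of both $u$ and $v$, and
  $\dist_T(u,v)=\dist_G(u,v)$. The second statement follows from
  Fact~\ref{fact:delete}.
\end{proof}

The treewidth is used only in the next lemma.

\begin{lemma}\label{lem:two}
  Let $H$ have treewidth less than $k$ and let $\mu(H)\ge d+k$, where
  $d\ge1$. Then $H$ has disjoint connected induced subgraphs $K_1,K_2$
  with $\mu(K_1),\mu(K_2)\ge d$.
\end{lemma}

\begin{proof}
  Suppose that the connected induced subgraphs $K$ with $\mu(K)\ge d$
  pairwise intersect. In a tree decomposition of width less than $k$,
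  the bags meeting any one of them form a subtree. By the Helly
  property some bag $S$ meets them all. Every component $K$ of $H-S$
  then has $\mu(K)\le d-1$. Applying Fact~\ref{fact:delete} with BFS
  trees rooted at the vertices of $S$ gives $\mu(H)\le k+d-1$, a
  contradiction.
\end{proof}

\subsection{Adding one bead}

A \emph{bead} is a cycle with two distinguished vertices, its
\emph{poles}, such that both arcs between them have at least $\ell$
edges. A \emph{string with $m$ beads} is a union
$P_0\cup C_1\cup P_1\cup\dots\cup C_m\cup P_m$ of the following kind.
Each $P_i$ is a path, possibly a single vertex. Each $C_i$ is a bead
whose poles are the last vertex of $P_{i-1}$ and the first vertex of
$P_i$. The pieces share no vertices other than those forced by these
identifications. The string \emph{starts} at the first vertex of $P_0$
and \emph{ends} at the last vertex of $P_m$.

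\begin{fact}\label{fact:untied}
  If $z'$ is not tied to $z$ in a connected graph $K$, then $K$
  contains a string with one bead from $z$ to $z'$.
\end{fact}

\begin{proof}
  A shortest $z$--$z'$ path meets some $2$-connected block in a subpath
  with at least $\ell$ edges, say from $a$ to $b$. Replace this subpath
  by a cycle of the block through $a$ and $b$. Both arcs have at least
  $\dist_K(a,b)\ge\ell$ edges.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:bead}
  Let $G$ have treewidth less than $k$ and let $\mu(G)\ge d+k+2$, where
  $d\ge1$. For every vertex $r$ there are a connected induced subgraph
  $K$ with $\mu(K)\ge d$ and a string with one bead that starts at $r$,
  ends in $K$, and has no other vertex in $K$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:tied}, $G-X(r)$ has a component $H$ with
  $\mu(H)\ge d+k+1$. Let $x$ be a vertex of $H$ closest to $r$, and let
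  $x'$ precede $x$ on a shortest $r$--$x$ path. The vertex $x'$ is
  adjacent to $H$ and lies outside it, so $x'\in X(r)$. Extend a
  witness for $x'$ by the edge $x'x$. This gives a shortest $r$--$x$
  path that is not a witness. Hence the block $B$ containing $x'x$ is
  $2$-connected and contains exactly $\ell$ edges of this path. Let $a$
  be the first vertex of the path in $B$, and let $R$ be its initial
  segment from $r$ to $a$. Then $R$ avoids $H$ and meets $B$ only in
  $a$. By the choice of $x$,
  \begin{equation}\label{eq:far}
    \dist_G(a,h)\ge\dist_G(r,x)-\dist_G(r,a)=\ell
    \qquad\text{for all }h\in V(H).
  \end{equation}

  Take a cycle of $B$ through $a$ and $x$. Follow each of its two arcs
  from $a$ until it first reaches $H$. This gives paths $Q,Q'$ ending
  at vertices $y,y'\in V(H)$. (If $y=y'$, then both equal $x$ and
  $Q\cup Q'$ is the whole cycle.) For every $y$--$y'$ path $W$ in $H$,
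  the union $Q\cup W\cup Q'$ is a cycle that meets $R$ only in $a$ and
  meets $H$ exactly in $W$.

  \medskip
  \textbf{Case 1:} \emph{Some $y$--$y'$ path $W$ in $H$ avoids a
    connected induced subgraph $K$ of $H$ with $\mu(K)\ge d$.}

  Let $Z$ be a shortest path in $H$ from $W$ to $K$, and let $b$ be its
  first vertex. By~\eqref{eq:far}, the cycle $Q\cup W\cup Q'$ is a bead
  with poles $a$ and $b$. Together with $R$ and $Z$ it forms the
  required string.

  \medskip
  \textbf{Case 2:} \emph{There is no such path.}

  By Lemma~\ref{lem:two}, $H$ has disjoint connected induced subgraphs
  $K_1,K_2$ with $\mu(K_i)\ge d+1$. Every $y$--$y'$ path in $H$ meets
  both. Fix such a path $W$. Let $z$ be its first vertex in
  $K_1\cup K_2$; by symmetry we may assume $z\in V(K_1)$. Let $z'$ be
  the last vertex of $W$ in $K_1$. Replacing $W[z,z']$ by any
  $z$--$z'$ path in $K_1$ gives another $y$--$y'$ path in $H$. That
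  path must meet $K_2$, so $W[z',y']$ meets $K_2$. Let $s$ be the first
  vertex of $W[z',y']$ in $K_2$.

  Suppose that $z'$ is tied to $z$ in $K_1$. Then we can replace
  $W[z,z']$ by a witness, which lies in $X_{K_1}(z)$. By
  Lemma~\ref{lem:tied}, $K_1-X_{K_1}(z)$ has a component $K$ with
  $\mu(K)\ge d$. The new $y$--$y'$ path avoids $K$, contrary to the
  assumption of this case.

  So $z'$ is not tied to $z$ in $K_1$, and Fact~\ref{fact:untied} gives
  a string with one bead from $z$ to $z'$ inside $K_1$. Precede it by
  $R\cup Q\cup W[y,z]$ and follow it by $W[z',s]$. These two paths are
  disjoint, and they meet $K_1$ only in $z$ and $z'$, respectively. The
  result is a string from $r$ to $s$ that meets $K_2$ only in $s$, so
  we may take $K=K_2$.
\end{proof}

\subsection{Building the necklace}

\begin{proof}[Proof of Theorem~\ref{thm:necklace}]
  We show by induction on $m$ that if $G$ has treewidth less than $k$
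  and $\mu(G)\ge(k+2)m+1$, then every vertex $r$ starts a string with
  $m$ beads. For $m=0$ take the single vertex $r$. For $m\ge1$ apply
  Lemma~\ref{lem:bead} with $d=(k+2)(m-1)+1$. By induction, the last
  vertex of the resulting string starts a string with $m-1$ beads
  inside $K$. The two strings share only this vertex, so their union is
  a string with $m$ beads.

  If $\mu(G)>(k+2)(2t-1)$, we obtain a string with $2t-1$ beads. Drop
  its first and last paths, and replace every even-numbered bead by one
  of its arcs. The remaining $t$ beads are pairwise disjoint, and the
  resulting graph is a subdivision of $\Nk_{\ell,t}$.
\end{proof}

\section{Lower Bounds on Collective Tree Spanners for Planar Graphs and
  Graphs of Treewidth $k$}\label{sec:planar}

We first treat planar graphs. A tree cannot contain three paths that
meet pairwise and have no common vertex; Balzotti~\cite{Balzotti} notes
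this obstruction for pairwise crossing paths in a grid. The task is to
make $w$ such paths unique shortest paths in a subcubic planar graph of
total length $O(w^2)$. Our graph is an arrangement of pseudolines in
which every crossing is replaced by a short shared edge.

\begin{theorem}\label{thm:planar}
  For all $c\ge0$ and $n$ with $N$ sufficiently large, there is a
  subcubic planar graph $G$ with at most $n$ vertices and
  $\mu_c(G)=\Omega(\sqrt N)$.
\end{theorem}

\begin{proof}
  Let $w\ge3$. A \emph{position} is an integer point $(x,y)$ with
  $1\le x<y\le w$. Draw the following arcs whenever both ends are
  positions:
  \[
    (x,y)\to(x+1,y),\qquad (x,y)\to(x,y+1),\qquad
    (x,x+1)\to(x+1,x+2).
  \]
  We call them horizontal, vertical and diagonal. The straight-line
  drawing is plane, and every position has at most two entering and at
  most two leaving arcs.

  Form $G_w$ by replacing each position $e$ by an edge $p_eq_e$ of
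  length $1$, and each arc $e\to f$ by an edge $q_ep_f$ of length $2$.
  This graph is connected and subcubic. Since all arcs increase $x+y$,
  the entering arcs are consecutive around each position, so $G_w$ is
  planar. Its total length is at most $5\binom w2$.

  For $2\le i\le w-1$, let $L_i$ be the path of $G_w$ from $p_{(1,i)}$
  to $q_{(i,w)}$ that runs through the positions
  \[
    (1,i),(2,i),\dots,(i-1,i),(i,i+1),(i,i+2),\dots,(i,w).
  \]

  \begin{claim}\label{claim:unique}
    $L_i$ is the only shortest path between its ends.
  \end{claim}

  \begin{proof}
    Put $\lambda(x,y)=\min(x,i-1)+\max(y-i,0)$. A horizontal or
    vertical arc raises $\lambda$ by $0$ or $1$. The diagonal arc
    leaving $(x,x+1)$ raises only the first term if $x\le i-2$ and only
    the second otherwise, so it raises $\lambda$ by $1$. All arcs of
    $L_i$ raise $\lambda$ by $1$.

    Define $\varphi(p_e)=3\lambda(e)$ and $\varphi(q_e)=3\lambda(e)+1$.
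    For an arc $e\to f$, the difference $\varphi(p_f)-\varphi(q_e)$ is
    $2$ if the arc raises $\lambda$ and $-1$ if it does not. Hence a
    step along an edge, in either direction, increases $\varphi$ by at
    most the length of the edge. Equality holds only for steps from
    $p_e$ to $q_e$ and for forward steps along arcs that raise
    $\lambda$. Every step of $L_i$ gives equality. So $L_i$ is a
    shortest path, and every shortest path with the same ends follows a
    directed path from $(1,i)$ to $(i,w)$ whose arcs all raise
    $\lambda$.

    Some arc of this directed path takes the first coordinate from
    $i-1$ to $i$. A horizontal arc of this kind does not raise
    $\lambda$, so the arc is $(i-1,i)\to(i,i+1)$. No arc decreases a
    coordinate. Thus the second coordinate equals $i$ before this arc
    and the first equals $i$ after it, and the path is $L_i$.
  \end{proof}

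  The path $L_i$ visits exactly the positions that have $i$ as a
  coordinate. So any two of these paths meet, and no three have a
  common vertex. By the Helly property a tree contains at most two of
  them. Claim~\ref{claim:unique} now gives $\mu_0(G_w)\ge(w-2)/2$. Take
  the largest $w$ with $5\binom w2\le N-1$ and apply
  Fact~\ref{fact:subdivide}.
\end{proof}

Planar graphs have no nonplanar induced minor. Theorem~\ref{thm:planar}
therefore shows that, for every nonplanar excluded graph, the bound
of~\cite{FKLL} is optimal up to logarithmic factors, even if surplus
$2$ is relaxed to any constant.

For graphs of treewidth $k$ we place many necklaces on a few common
paths.

\begin{theorem}\label{thm:tw}
  If $N$ is sufficiently large and $1\le k\le N^{1/9}$, there is a
  graph $G$ with at most $n$ vertices, treewidth at most $2k$ and
  $\mu_c(G)=\Omega(k\log N)$.
\end{theorem}

\begin{proof}
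  Let $t\ge k$, $\Delta=4k^2t$ and $A=4t\Delta$. For $1\le r\le k$,
  \emph{rail $r$} is a path
  $a_1^r\,b_1^r\,a_2^r\,b_2^r\cdots a_t^r\,b_t^r$. The edges
  $a_i^rb_i^r$ have length $A$, and the edges $b_i^ra_{i+1}^r$ have
  length $A+r^2$. For $1\le i\le t$ and $1\le h\le2kt$, add a
  \emph{terminal} $u_{i,h}$. For every $r$, join it to $a_i^r$ by an
  edge of length $A-2rh$ and to $b_i^r$ by an edge of length $A+2rh$.
  All lengths lie between $A-\Delta$ and $A+\Delta$. The vertices with
  index $i$ form \emph{station $i$}.

  This graph has at most $4kt^2$ vertices and $6k^2t^2$ edges, so its
  total length is at most $192\,t^8$. Its treewidth is at most $2k$.
  Indeed, a path decomposition is obtained from the bags consisting of
  one terminal and the $2k$ rail vertices of its station, with the bag
  $\{b_i^r,a_{i+1}^r:1\le r\le k\}$ placed between stations $i$ and
  $i+1$.

  Consider terminals $u_{i,h}$ and $u_{j,h'}$ with $i<j$. A path
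  between them needs an edge inside each of the stations $i,\dots,j$
  and an edge between each two consecutive ones. It thus has at least
  $e=2(j-i)+1$ edges, with equality exactly for the $k$ paths
  $u_{i,h}\,b_i^r\cdots a_j^r\,u_{j,h'}$ along a single rail. Since
  $A>(2e+1)\Delta$, every path with more edges is longer than all of
  these. If $h'-h=s(j-i)$ with $s\in\{1,\dots,k\}$, the path along rail
  $r$ has length
  \[
    eA+2rh-2rh'+(j-i)r^2=eA+(j-i)\bigl((r-s)^2-s^2\bigr).
  \]
  So the unique shortest path follows rail $s$.

  For $1\le s\le k$ and $1\le h\le kt$, rail $s$ and the terminals
  $u_{i,\,h+s(i-1)}$, $1\le i\le t$, form a copy of $\Nk_{1,t}$. We
  have just shown that its paths $P_{ij}$ are unique shortest paths in
  the whole graph. Each edge at a terminal belongs to at most one of
  these $k^2t$ copies. Applying Lemma~\ref{lem:count} to every copy, we
  see that the trees of any system with surplus $0$ have at least
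  $k^2t^2\log_4t$ edges in total. Each tree has fewer than $4kt^2$
  edges, so there are at least $\frac k4\log_4t$ trees.

  Take the largest $t$ with $192\,t^8\le N-1$. For large $N$ we have
  $t\ge N^{1/9}\ge k$. Subdividing edges does not increase treewidth,
  so Fact~\ref{fact:subdivide} finishes the proof.
\end{proof}

\section{Collective Tree Spanners for General Graphs}\label{sec:general}

A \emph{hub labeling} gives each vertex $v$ a set $S_v$ of vertices such
that, for all $u,v$, some vertex of $S_u\cap S_v$ lies on a shortest
$u$--$v$ path. Kosowski, Uzna\'nski and Viennot~\cite[Theorem~2.1, with
both parameters equal to $b$]{KUV} construct, for every $b\ge1$, a
connected subcubic graph with $2^{b^2+\Theta(b)}$ vertices in which
every hub labeling has average set size at least $2^{b^2-O(b)}$.

\begin{corollary}\label{cor:cubic}
  For all $c\ge0$ and $n$ with $N$ sufficiently large, there is a
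  subcubic graph $G$ with at most $n$ vertices and
  $\mu_c(G)\ge N/2^{O(\sqrt{\log N})}$.
\end{corollary}

\begin{proof}
  Repeatedly removing centroids gives every $m$-vertex tree a hub
  labeling with sets of size at most $1+\log_2m$. Taking unions over a
  system with surplus $0$, every $m$-vertex graph $H$ has a hub
  labeling with sets of size at most $\mu_0(H)(1+\log_2m)$. Hence the
  graph $H$ above has $\mu_0(H)\ge2^{b^2-O(b)}$. Choose the largest $b$
  for which it has at most $N-1$ edges. Then $\log_2N=b^2+O(b)$, and we
  apply Fact~\ref{fact:subdivide}.
\end{proof}

For surplus at least $2$, this bound cannot be raised to $\Omega(n)$.
The first step of the next proof, random sampling combined with a count
of short paths of low degree, is borrowed from work on sublinear
distance labels~\cite{ADKP,GKU}. The second step packs the remaining
paths into forests.

\begin{theorem}\label{thm:sublinear}
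  Every connected $n$-vertex graph $G$ satisfies
  $\mu_2(G)=O\bigl(n(\log\log n)^2/\log n\bigr)$.
\end{theorem}

\begin{proof}
  Let $n$ be large, and put $L=\log_2n$,
  $M=\lfloor L/(2\log_2L)\rfloor$ and $p=8(\ln L)/M$. Fix one shortest
  path for each pair of distinct vertices. For such a path $P$, let
  $|P|$ be its number of vertices, and let $m(P)$ be the number of
  vertices on $P$ or adjacent to it. Form a set $S$ by taking each
  vertex independently with probability $p$. Say that $P$
  \emph{survives} if none of these $m(P)$ vertices is in $S$. BFS trees
  rooted in $S$ serve all pairs whose paths do not survive.

  If $m(P)\le M$, then $P$ has at most $M$ vertices, all of degree less
  than $M$. There are at most $nM^M\le n^{3/2}$ such paths. If
  $m(P)>M$, then
  \[
    |P|^2\Pr[P\text{ survives}]\le m(P)^2e^{-p\,m(P)}
    \le M^2e^{-pM}\le L^{-6},
  \]
  because $x^2e^{-px}$ decreases for $x\ge2/p$. So the sum of $|P|^2$
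  over the surviving paths has expectation at most
  $M^2n^{3/2}+\binom n2L^{-6}\le n^2/L^6$. By Markov's inequality we
  can fix $S$ so that $|S|\le3pn$ and this sum is at most $3n^2/L^6$.

  The \emph{load} of a vertex is the sum of $|P|$ over the surviving
  paths through it. The loads add up to at most $3n^2/L^6$, so at most
  $3n/L^3$ vertices have load above $n/L^3$. Add a BFS tree for each of
  them and discard the paths through them.

  Color the remaining paths greedily in order of nonincreasing $|P|$,
  giving different colors to paths that meet. Each vertex of $P$ lies
  on at most $n/(L^3|P|)$ earlier paths, so $n/L^3+1$ colors suffice.
  Each color class is a forest and extends to a spanning tree. In all
  we use at most $3pn+4n/L^3+1$ trees.
\end{proof}

\section{Proof of the Classification}\label{sec:proof}

It remains to bring the surplus into the separator bounds.

\begin{lemma}\label{lem:cluster}
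  Let $G$ be a connected graph with at most $n$ vertices, and let
  $N\ge2$. Then $\mu_c(G)\le4N$. If $G$ has treewidth less than $k$,
  then $\mu_c(G)=O(k\log N)$. If $G$ has no $K_h$ minor, then
  $\mu_c(G)=O(h^{3/2}\sqrt N)$.
\end{lemma}

\begin{proof}
  Let $\rho=\lfloor c/2\rfloor$, and choose a maximal set of
  \emph{centers} at pairwise distance greater than $\rho$. A BFS
  started simultaneously from all centers partitions $G$ into connected
  clusters. Inside each cluster, every vertex is within distance $\rho$
  of the center. If there are at least two centers, the balls of radius
  $\lfloor c/4\rfloor$ around them are disjoint and have at least
  $\lfloor c/4\rfloor+1\ge(c+1)/4$ vertices each. So there are at most
  $4N$ centers, and their BFS trees serve all pairs.

  Contract the clusters to obtain a minor $M$ of $G$. Let $M'$ be a
  connected induced subgraph of $M$ with $m$ vertices, and let $G'$ be
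  the subgraph of $G$ induced by its clusters. There is a set $S$ whose
  removal from $M'$ leaves components with at most $2m/3$ vertices,
  where $|S|\le k$ in the treewidth case and $|S|\le h^{3/2}\sqrt m$ in
  the $K_h$-minor-free case~\cite{AST}. The BFS trees of $G'$ rooted at
  the centers of the clusters in $S$ serve all pairs of $G'$ that have
  a shortest path meeting these clusters. Apply Fact~\ref{fact:delete}
  recursively, starting with $M'=M$. There are $O(\log N)$ levels, and
  on level $j$ we have $m\le(2/3)^j\,4N$. Summing the bounds on $|S|$
  gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By the grid theorem of Robertson and Seymour~\cite{RS}, if $\C$ has
  unbounded treewidth, then every planar graph is a minor of a member
  of $\C$. In that case $\C$ contains all subcubic planar graphs, and
  in particular all necklaces. Also, a class of bounded treewidth
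  excludes some complete graph as a minor. Hence exactly one of the
  four cases occurs.

  In case (I) the class has bounded treewidth, and its members contain
  no subdivision of the missing necklace, so
  Theorem~\ref{thm:necklace} applies. The upper bounds in (II)--(IV)
  are given by Lemma~\ref{lem:cluster}. The lower bound in (II) is
  Theorem~\ref{thm:log}. In (III) the class contains all subcubic
  planar graphs, so Theorem~\ref{thm:planar} applies. In (IV) it
  contains all subcubic graphs, so Corollary~\ref{cor:cubic} applies.
\end{proof}

The same results describe the surplus needed in case (I).

\begin{corollary}\label{cor:threshold}
  Let $\C$ be as in case (I), and let $\ell$ be the least integer such
  that $\Nk_{\ell,t}\notin\C$ for some $t$.
  \begin{enumerate}[(a)]
  \item If $c\ge2\ell-2$, then $\mu_c(\C,n)=O(1)$.
  \item If $c\le(\ell-3)/2$, then $\mu_c(\C,n)=\Theta(\log n)$.
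  \item $\mu_0(\C,n)$ is $O(1)$ if $\ell=1$ and $\Theta(\log n)$
    otherwise.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The class has bounded treewidth, so $O(\log n)$ trees always suffice.
  Part (a) is Theorem~\ref{thm:necklace}, and part (b) is
  Theorem~\ref{thm:log} applied with $\ell-1$. Part (c) follows from
  (a) and Lemma~\ref{lem:count}.
\end{proof}

\section{Lower Bounds on Collective Tree Spanners for Unit Interval and
  Weakly Chordal Graphs}\label{sec:dense}

These two classes are not closed under topological minors. For them we
use the gadget graphs of~\cite{CDKX,CDKY} with a sharper analysis. In
both constructions the gadgets are blocks. A spanning tree therefore
restricts to a spanning tree of each gadget, and its error on a pair is
the sum of its errors in the gadgets between the two vertices.

\begin{theorem}\label{thm:interval}
  There are unit interval graphs $G$ with at most $n$ vertices and
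  $\mu_1(G)=\Omega(\log n)$.
\end{theorem}

\begin{proof}
  A gadget is a clique on $\mu+1$ vertices together with two
  nonadjacent vertices $x,y$ joined to the whole clique. Chain
  $3\cdot4^\mu+1$ gadgets, identifying the $y$ of each with the $x$ of
  the next. This is a unit interval graph with $2^{O(\mu)}$ vertices.
  We show that $\mu$ trees do not suffice.

  Call a gadget \emph{loose} in a tree $T$ if $\dist_T(x,y)\ge3$.
  Otherwise the $x$--$y$ path of $T$ has one middle vertex. In each
  gadget choose a clique vertex $u$ that is the middle vertex in none
  of the $\mu$ trees. In each tree the gadget then has one of four
  types: it is loose, or it is not loose and the tree contains $ux$,
  $uy$, or neither. Some four gadgets have the same type as each other
  in every tree. Consider the chosen vertices of the first and the last
  of these four, and any one of the trees.

  If the type is loose, the other two gadgets contribute an error of at
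  least $1$ each. If the tree contains $ux$, then $\dist_T(u,y)=3$ in
  the first gadget. If it contains $uy$, then $\dist_T(x,u)=3$ in the
  last gadget. If it contains neither, the first and last gadgets
  contribute at least $1$ each. The error is always at least $2$.
\end{proof}

\begin{theorem}\label{thm:weakly}
  For all $c\ge0$ and $D\ge1$ there is a weakly chordal outerplanar
  graph $G$ with fewer than $(c+1)2^{D+1}$ vertices and
  $\mu_c(G)\ge D/(c+1)$.
\end{theorem}

\begin{proof}
  Let $m=c+1$. A gadget consists of two paths $r\,x_1\cdots x_m$ and
  $r\,y_1\cdots y_m$ and the edges $x_iy_i$. Its \emph{root} is $r$ and
  its \emph{terminals} are $x_m$ and $y_m$. Form a complete binary tree
  of gadgets with $D$ levels, identifying the root of each child with a
  terminal of its parent. The terminals on the last level are
  \emph{leaves}. The resulting graph $G$ has $1+2m(2^D-1)$ vertices. It
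  is outerplanar and its induced cycles have length at most $4$. The
  complement of a $5$-cycle is a $5$-cycle, and the complement of a
  longer cycle is not outerplanar, so $G$ is weakly chordal.

  As in~\cite{CDKX}, a tree $T$ \emph{jogs} at a terminal $x$ if the
  distance in $T$ from $x$ to the root of its gadget exceeds $m$. If
  $T$ jogs at neither terminal of a gadget, it contains both defining
  paths, and its error on the two terminals is $2m-1>c$.

  Fix a system with surplus $c$. Let $z$ be a leaf below or equal to a
  terminal $x$. Say that $T$ \emph{pays for $(x,z)$} if it jogs at $x$
  and at no more than $c$ later terminals on the way from $x$ to $z$.
  If $z$ and $z'$ are leaves below the two terminals $x$ and $y$ of a
  gadget, then a tree serving $z,z'$ pays for $(x,z)$ or for $(y,z')$.
  Consequently each gadget has a terminal $x$ such that $(x,z)$ is paid
  for by some tree for \emph{every} leaf $z$ below $x$. Otherwise we
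  could choose an unpaid leaf on each side, and no tree would serve
  these two leaves.

  Descend from the top gadget, always through such a terminal. We visit
  $D$ terminals and end at a leaf $z$. For each visited terminal $x$,
  some tree pays for $(x,z)$. A tree can do so only at its last $c+1$
  jogs along the descent. Hence there are at least $D/(c+1)$ trees.
\end{proof}

For $c=0$ this graph is a tree of triangles with no subdivision of
$\Nk_{1,2D}$. So the linear dependence on $t$ in
Theorem~\ref{thm:necklace} cannot be improved.

\section{Concluding Remarks}\label{concl}

For classes closed under topological minors, and with a sufficiently
large constant surplus, the number of trees is $O(1)$,
$\Theta(\log n)$, $\Theta(\sqrt n)$ or $n^{1-o(1)}$. The three
transitions are caused by necklaces, by subcubic planar graphs and by
arbitrary subcubic graphs. We leave the following questions.
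\begin{itemize}
\item In case (IV) we have determined the exponent only. For surplus
  $2$, where between $n/2^{O(\sqrt{\log n})}$ and
  $O(n(\log\log n)^2/\log n)$ does the truth lie? For hub labelings of
  sparse graphs, the corresponding gap is tied to the
  Ruzsa--Szemer\'edi problem~\cite{KUV}.
\item In case (I), what is the exact smallest surplus for which $O(1)$
  trees suffice? Which growth rates occur for the finitely many values
  of $c$ that Corollary~\ref{cor:threshold} does not cover?
\item Is there a description by obstructions of the
  induced-minor-closed classes in $\F(O(1),O(1))$? Necklaces alone will
  not do, since the graphs of Theorem~\ref{thm:weakly} have no long
  induced cycles.
\end{itemize}

\end{document}
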